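\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NSW}{\mathrm{NSW}}

\title{\bfseries A Short Proof of the Nash Welfare Guarantee\\ for Fair Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fair coverage problem one selects $T$ subsets of $n$ agents, each from a prescribed family, and an agent's value is one more than the number of selected subsets she belongs to. Barman, Krishna, Narahari, and Sadhukhan proved that local search approximates the optimal Nash social welfare within a factor of $18+o(1)$, whenever weight maximization over the families admits an FPTAS. We give a short proof of their theorem, for the same algorithm with the same parameters. The proof sums the algorithm's stopping condition over the $T$ selections, bounds each side agent by agent, and yields the factor $3$. A separate refinement shows that the ratio of the algorithm is $\frac43+o(1)$ and that the constant $\frac43$ is tight.
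\end{abstract}

\section{Introduction}

Coverage problems ask for a few subsets of a ground set that, together, serve its elements well. When the elements are agents, it also matters how evenly they are served. For example, a grid operator with limited supply must decide which consumers receive electricity in each of $T$ periods, and should not leave the same consumers out every time. Barman, Krishna, Narahari, and Sadhukhan~\cite{BKNS22} introduced the fair coverage model to capture such settings.

\paragraph{Combinatorial Constraints.} The $t$th subset has to come from a family $\I_t$, which may be exponentially large. The only access to $\I_t$ is through a fully polynomial-time approximation scheme (FPTAS) for finding a member of maximum weight. Knapsack constraints, matroid constraints, and explicitly listed families all fit this description.

\paragraph{Valuations and Nash Social Welfare.} An agent's value is one plus the number of times she is covered, and the objective is the Nash social welfare (NSW), the geometric mean of these values. The main theorem of~\cite{BKNS22} states that a local search on the sum of the logarithms of the values finds an $\left(18+\frac{1}{2nT}\right)$-approximate solution in polynomial time. The same paper shows that the problem is APX-hard.

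\subsection{Our Results and Techniques}

We reprove the main theorem of~\cite{BKNS22}, with the factor $3$ in place of $18+\frac{1}{2nT}$ (Theorem~\ref{theorem:main}). The algorithm and the hypotheses are unchanged.

The original analysis estimates the effect of a random swap. From this it deduces, for every $\alpha\ge4$, that at most $n/\alpha$ agents fall short of their optimal value by a factor of more than about $2.25\alpha$. It transfers these bounds to the approximate subroutine, partitions the agents into dyadic classes, and bounds an infinite product over the classes.

Our proof needs none of these steps. A constant factor for NSW is the same thing as an \emph{additive} error of $O(n)$ in the log social welfare, and such a bound can be read off the weights that the algorithm already computes. Under these weights, the current subsets weigh at most $n$ in total, whereas the optimal subsets weigh at least the gap between the optimal and the current log social welfare (Lemma~\ref{lemma:weights}). When the algorithm stops, the second total can exceed the first only slightly. The only analytic facts used are $\log(1+x)\le x$ and Bernoulli's inequality.

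We complement this proof by determining the constant exactly: the algorithm achieves the ratio $\frac43+o(1)$, and no ratio below $\frac43$ (Theorem~\ref{theorem:tight}). This refinement plays no part in the proof of Theorem~\ref{theorem:main}.

\subsection{Additional Related Work}

The closest work is~\cite{BKNS22}, and we know of no other published proof of its theorem. The algorithm, the observation that a local update is a weight maximization problem, and the running-time argument are all due to its authors. We include proofs of the last two so that the paper is self-contained.

Both halves of Lemma~\ref{lemma:weights} have well-known antecedents. Bounding the distance to the optimum by a sum of marginal gains is the standard exchange argument for submodular objectives; see Fisher, Nemhauser, and Wolsey~\cite{FNW78} and, for one choice per player, Vetta~\cite{Vet02}. That each agent accounts for at most one unit of the total marginal contribution is the key fact in analyses of proportional approval voting (PAV)~\cite{ABC17,AEH18}. Our contribution is the observation that these two ideas, applied directly to the algorithm's weights, are the whole proof.

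Fain, Munagala, and Shah~\cite{FMS18} analyze local search for the same smoothed objective over the bases of a matroid, which includes the case of explicitly listed families, and obtain an approximate core outcome. Mavrov, Munagala, and Shen~\cite{MMS23} show that global maximizers of this objective satisfy a core notion up to a factor of $e$. Peters, Vaish, and Yadav~\cite{PVY26} prove a tight multiplicative guarantee of $2/3$ for the score attained by local PAV. No result from these works is used below.

\section{Notation and Preliminaries}

An instance $\langle [n],T,\{\I_t\}_{t=1}^T\rangle$ consists of agents $[n]=\{1,\dots,n\}$, an integer $T\ge1$, and nonempty families $\I_t\subseteq 2^{[n]}$. A \emph{solution} is a tuple $\F=(F_1,\dots,F_T)\in\I_1\times\dots\times\I_T$. With $\log$ denoting the natural logarithm, define
\[
v_i(\F):=1+|\{t\in[T]: i\in F_t\}|,\qquad
\NSW(\F):=\Big(\prod_{i=1}^n v_i(\F)\Big)^{1/n},\qquad
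\varphi(\F):=\sum_{i=1}^n\log v_i(\F).
\]
Thus the log social welfare satisfies $\varphi(\F)=n\log\NSW(\F)$. We fix a solution $\F^*=(F_1^*,\dots,F_T^*)$ of maximum NSW and call $\F$ \emph{$\gamma$-approximate} if $\NSW(\F^*)\le\gamma\,\NSW(\F)$. When $\F$ is understood, we abbreviate $v_i:=v_i(\F)$ and $v_i^*:=v_i(\F^*)$. Replacing $F_t$ in $\F$ by a set $X\in\I_t$ gives the solution denoted $(X,\F_{-t})$.

The parameters are those of~\cite{BKNS22}:\footnote{There the threshold $\delta$ is written as $\frac{\varepsilon n}{8T}$, with $\varepsilon=\frac{1}{16nT}$. As in~\cite{BKNS22}, we treat arithmetic with logarithms as exact.}
\[
\beta:=\frac{1}{64nT^2},\qquad \delta:=\frac{1}{128T^2}.
\]
For weights $w\in\mathbb{R}_+^n$, write $w(X):=\sum_{i\in X}w_i$. The subroutine $\textsc{ApxMaxWt}(t,w)$ runs the FPTAS and returns a set $A\in\I_t$ such that $w(A)\ge(1-\beta)\,w(X)$ for all $X\in\I_t$. Since $1/\beta$ is polynomial in $n$ and $T$, each call takes polynomial time.

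\section{Approximation Algorithm for Nash Social Welfare}

This section recalls the algorithm of~\cite{BKNS22} and proves its guarantee. Given a solution $\F$, let $u_i^t$ be the value that agent $i$ would have if the $t$th subset were deleted. Her weight $w_i^t$ is the increase in her log value from being covered once more:
\begin{equation}\label{eq:weights}
w_i^t:=\log\Big(1+\frac1{u_i^t}\Big),\qquad\text{where}\quad
u_i^t:=\begin{cases}v_i-1&\text{if }i\in F_t,\\ v_i&\text{otherwise.}\end{cases}
\end{equation}
Note that $1\le u_i^t\le v_i$. In the solution $(X,\F_{-t})$, agent $i$ has value $u_i^t+1$ if $i\in X$ and $u_i^t$ otherwise. Hence $\varphi(X,\F_{-t})=\sum_i\log u_i^t+w^t(X)$, and so
\begin{equation}\label{eq:swap}
\varphi(X,\F_{-t})-\varphi(\F)=w^t(X)-w^t(F_t).
\end{equation}
Accordingly, the algorithm searches for improvements by maximizing weight.

\begin{algorithm}[ht]
\caption{\textsc{Alg} (from~\cite{BKNS22})}\label{alg}
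\begin{algorithmic}[1]
\State Let $\F$ be any solution (for instance, from one subroutine call for each $t$).
\Loop
\State For every $t\in[T]$, compute $w^t$ from $\F$ by~\eqref{eq:weights} and set $A_t\gets\textsc{ApxMaxWt}(t,w^t)$.
\If{$\varphi(A_t,\F_{-t})-\varphi(\F)\ge\delta$ for some $t\in[T]$}
\State $\F\gets(A_t,\F_{-t})$ for one such $t$.
\Else
\State \Return $\F$.
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Result]\label{theorem:main}
For every fair coverage instance with blackbox access to an FPTAS for weight maximization over the families $\I_t$, \textsc{Alg} runs in polynomial time and returns a $3$-approximate solution. In particular, its output is $\left(18+\frac{1}{2nT}\right)$-approximate.
\end{theorem}

\subsection{Algorithm's Analysis}

The analysis rests on one lemma, which holds whether or not $\F$ is locally optimal.

\begin{lemma}\label{lemma:weights}
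For any solution $\F$, the weights~\eqref{eq:weights} satisfy
\[
\sum_{t=1}^T w^t(F_t)\le n
\qquad\text{and}\qquad
\sum_{t=1}^T w^t(F_t^*)\ge\varphi(\F^*)-\varphi(\F).
\]
\end{lemma}

\begin{proof}
We bound the contribution of a single agent $i$ to each sum.

She belongs to $v_i-1$ of the sets $F_t$, and in each of them her weight is $\log\big(1+\frac1{v_i-1}\big)\le\frac1{v_i-1}$. So she contributes at most $1$ to the first sum (and nothing if $v_i=1$).

She belongs to $v_i^*-1$ of the sets $F_t^*$, and in each of them her weight is at least $\log\big(1+\frac1{v_i}\big)$, because $u_i^t\le v_i$. By Bernoulli's inequality, her contribution to the second sum is therefore at least
\[
(v_i^*-1)\log\Big(1+\frac1{v_i}\Big)\ \ge\ \log\Big(1+\frac{v_i^*-1}{v_i}\Big)\ \ge\ \log\frac{v_i^*}{v_i}.
\]
Adding over the agents gives both inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

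We always have $0\le\varphi\le n\log(T+1)$, and each update raises $\varphi$ by at least $\delta$. So there are at most $128nT^2\log(T+1)$ updates. Each pass through the loop makes $T$ subroutine calls, and hence the running time is polynomial.

Let $\F$ be the output, and let $w^t$ and $A_t$ be the weights and sets of the last pass. The guarantee of the subroutine, followed by the stopping condition and~\eqref{eq:swap}, gives
\begin{equation}\label{eq:stop}
(1-\beta)\,w^t(F_t^*)\ \le\ w^t(A_t)\ <\ w^t(F_t)+\delta\qquad\text{for all }t\in[T].
\end{equation}
Summing over $t$ and applying Lemma~\ref{lemma:weights}, we obtain $(1-\beta)\big(\varphi(\F^*)-\varphi(\F)\big)\le n+T\delta$. Since $\beta\le\frac1{64}$ and $T\delta\le\frac n{128}$,
\[
\log\frac{\NSW(\F^*)}{\NSW(\F)}=\frac{\varphi(\F^*)-\varphi(\F)}{n}\le\frac{1+1/128}{1-1/64}=\frac{43}{42}<\log 3. \tag*{\qedsymbol}
\]

\section{The Tight Ratio of the Algorithm}

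The proof of Theorem~\ref{theorem:main} is now complete. This section shows that treating the two sums of Lemma~\ref{lemma:weights} together gives the best possible constant for \textsc{Alg}.

\begin{theorem}\label{theorem:tight}
The output of \textsc{Alg} is always $\frac43\,e^{1/(42nT)}$-approximate. Conversely, for every $\gamma<\frac43$, there are arbitrarily large instances with $T=3$, and initial solutions, for which the output is not $\gamma$-approximate.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\F$ be the output. Write $W:=\sum_t w^t(F_t)$ and $W^*:=\sum_t w^t(F_t^*)$, and let $W_i$ and $W_i^*$ be the contributions of agent $i$ to these sums. Put $g_i:=\log(1+1/v_i)$. As in Lemma~\ref{lemma:weights}, $W_i^*\ge(v_i^*-1)g_i$.

For $x>0$, Bernoulli's inequality $(1+x)^k\ge1+kx$ holds for every integer $k$, including negative ones: the left side is convex in $k$ and agrees with the right side at $k=0$ and $k=1$. Taking $x=1/v_i$ and $k=v_i^*-v_i$ gives
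\[
\log\frac{v_i^*}{v_i}\ \le\ (v_i^*-v_i)\,g_i\ \le\ W_i^*-W_i+r_i,\qquad\text{where } r_i:=W_i-(v_i-1)g_i.
\]
If $v_i=1$, then $r_i=0$. Otherwise $r_i=(v_i-1)\log\big(1+\frac1{v_i^2-1}\big)$. This equals $\log\frac43$ for $v_i=2$, and is at most $\frac1{v_i+1}\le\frac14<\log\frac43$ for $v_i\ge3$. Adding over the agents,
\[
\varphi(\F^*)-\varphi(\F)\le W^*-W+n\log\tfrac43.
\]
Summing~\eqref{eq:stop} over $t$ and using $W\le n$, we get $(1-\beta)(W^*-W)\le\beta n+T\delta\le\frac3{128T}$. As $1-\beta\ge\frac{63}{64}$, it follows that $W^*-W\le\frac1{42T}$. Dividing the last display by $n$ and exponentiating proves the bound.

\medskip\noindent
\emph{Lower bound.} Fix an integer $m\ge1$, and let $k$ be the largest integer with $(3/2)^k\le(4/3)^m$; then $0\le k<m$. Partition $n=3m$ agents into blocks $B_1,B_2,B_3$ of size $m$, and choose subsets $C_t\subseteq B_t$ of size $k$. With indices taken modulo $3$, set
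\[
\I_t:=\{B_t,\ B_{t+1}\cup C_{t+2}\}.
\]
Start from $\F=(B_1,B_2,B_3)$, under which every agent has value $2$. Switching one selection lowers $m$ values from $2$ to $1$ and raises $m+k$ values from $2$ to $3$. This multiplies the product of the values by $(3/4)^m(3/2)^k\le1$. Hence \textsc{Alg} returns $\F$, whose NSW is $2$.

Switching all three selections gives value $3$ to the $3k$ agents in $C_1\cup C_2\cup C_3$ and value $2$ to the others. By the maximality of $k$,
\[
\frac{\NSW(\F^*)}{\NSW(\F)}\ \ge\ \Big(\frac32\Big)^{k/m}\ >\ \frac43\Big(\frac23\Big)^{1/m},
\]
which exceeds $\gamma$ for all sufficiently large $m$.
\end{proof}

\section{Conclusion and Future Work}

The Nash welfare guarantee for fair coverage follows from summing the stopping condition of local search and making two estimates for each agent. A refinement identifies $\frac43$ as the exact asymptotic ratio of the algorithm. Since it is NP-hard to approximate the problem within a factor of $1.092$~\cite{BKNS22}, the best ratio achievable in polynomial time lies between these two constants, unless $\mathrm{P}=\mathrm{NP}$. By Theorem~\ref{theorem:tight}, improving on $\frac43$ would require a change to the algorithm, such as a careful choice of the initial solution.

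\begin{thebibliography}{BKNS22}

\bibitem[ABC+17]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48:461--485, 2017.

\bibitem[AEH+18]{AEH18}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron.
On the complexity of extended and proportional justified representation.
In \emph{AAAI}, 2018.

\bibitem[BKNS22]{BKNS22}
S.~Barman, A.~Krishna, Y.~Narahari, and S.~Sadhukhan.
Nash welfare guarantees for fair and efficient coverage.
In \emph{WINE}, 2022. arXiv:2207.01970.

\bibitem[FMS18]{FMS18}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{EC}, 2018. arXiv:1805.03164.

\bibitem[FNW78]{FNW78}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions---II.
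\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem[MMS23]{MMS23}
I.-A. Mavrov, K.~Munagala, and Y.~Shen.
Fair multiwinner elections with allocation constraints.
In \emph{EC}, 2023. arXiv:2305.02868.

\bibitem[PVY26]{PVY26}
D.~Peters, R.~Vaish, and J.~Yadav.
Finding representative and approximately efficient committees.
arXiv:2609.07554, 2026.

\bibitem[Vet02]{Vet02}
A.~Vetta.
Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions.
In \emph{FOCS}, 2002.

\end{thebibliography}

\end{document}
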